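\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\sech}{sech}
\newcommand{\ps}[2]{\left(#1,#2\right)_{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Multi-speed solitary waves: an elementary construction]
{Multi-speed solitary waves\\ of nonlinear Schr\"odinger systems:\\
an elementary construction}
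\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Delebecque, Le Coz and Weish\"aupl showed that two coupled cubic
Schr\"odinger equations on the line have solutions whose components converge
exponentially to two prescribed solitary waves with arbitrary distinct speeds.
We give a short self-contained proof of their theorem, with a better rate.
First, we reduce it by a contraction argument to a growth bound for one linear
scalar equation. Then, we obtain this bound by integrating by parts and
applying Gronwall's lemma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper deals with the cubic Schr\"odinger system
\begin{equation}\label{eq:nls}\tag{NLS}
  \left\{
  \begin{aligned}
    i\partial_t u_1+\partial_{xx}u_1+\mu_1|u_1|^2u_1+\beta|u_2|^2u_1&=0,\\
    i\partial_t u_2+\partial_{xx}u_2+\mu_2|u_2|^2u_2+\beta|u_1|^2u_2&=0,
  \end{aligned}
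  \right.
\end{equation}
for complex-valued functions $u_1,u_2$ of $(t,x)\in\R\times\R$, with
$\mu_1,\mu_2>0$ and $\beta\in\R$.

In nonlinear optics, $u_1$ and $u_2$ describe two polarizations of a light
pulse. The case $\mu_1=\mu_2=\beta$ goes back to Manakov~\cite{Ma74} and can be
solved by inverse scattering, which provides explicit multi-solitons
(see~\cite{AbPrTr04}). For general coefficients no such formulas are known.

A \emph{multi-speed solitary wave} is a solution of~\eqref{eq:nls} each
component of which approaches a scalar solitary wave as $t\to+\infty$. Ianni and
Le Coz~\cite{IaLe14} constructed such solutions, in dimensions up to three, when
the relative speed of the waves is large. In dimension one, Delebecque, Le Coz
and Weish\"aupl~\cite{DeLeWe16} removed this restriction. Both works follow the
scheme devised for scalar equations in~\cite{Me90,MaMe06,CoMaMe11,CoLe11}: the
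equation is solved backward from a sequence of final times, the solutions are
estimated uniformly by an energy method, and a limit is extracted by
compactness. Martel and Nguyen~\cite{MaNg19} later used this scheme to obtain
solutions of~\eqref{eq:nls} whose two waves separate logarithmically.

To our knowledge, the proof in~\cite{DeLeWe16} is the only one so far that
covers all speeds. Our aim is to replace it with an elementary one.

\subsection{The result}

We first fix notation for the scalar waves. For $\omega>0$, the positive even
solution in $H^1(\R)$ of $-Q''+\omega Q-Q^3=0$ is
\[
  Q_\omega(y)=\sqrt{2\omega}\,\sech(\sqrt{\omega}\,y).
\]
Given $\omega_j>0$ and $v_j,x_j,\gamma_j\in\R$ for $j=1,2$, we set
\begin{equation}\label{eq:soliton}
  R_j(t,x)=\frac{e^{i\Gamma_j(t,x)}}{\sqrt{\mu_j}}\,Q_{\omega_j}(x-v_jt-x_j),
  \qquad
  \Gamma_j=\omega_jt-\frac{v_j^2}{4}t+\frac{v_j}{2}x+\gamma_j.
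\end{equation}

\begin{theorem}\label{theorem}
Let $\mu_1,\mu_2>0$ and $\beta\in\R$, and let $R_1,R_2$ be any two waves of the
form~\eqref{eq:soliton}. Set $m=\min\{\sqrt{\omega_1},\sqrt{\omega_2}\}$ and
$v_*=|v_1-v_2|$. For every $\kappa\in(0,1)$ there are $C>0$, $T_0>0$ and a
solution $(u_1,u_2)\in\calC([T_0,+\infty),H^1\times H^1)$ of~\eqref{eq:nls} such
that, for all $t\geq T_0$,
\[
  \norm*{\begin{pmatrix}u_1(t)\\u_2(t)\end{pmatrix}
  -\begin{pmatrix}R_1(t)\\R_2(t)\end{pmatrix}}_{H^1\times H^1}
  \leq Ce^{-\kappa mv_*t}.
\]
\end{theorem}

\begin{remark}
Since $48^2=2304$, the choice $\kappa=1/48$ gives~\cite[Theorem~1]{DeLeWe16}.
The proof there involves six modulation parameters, localized momenta, the
coercivity of a localized action, a bootstrap and a compactness argument. None
of these steps occurs below. We also use no spectral theory, no stability
theorem and no dispersive estimate.
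\end{remark}

We obtain the solution by a contraction argument from $t=+\infty$, as was done
for scalar equations by Le Coz, Li and Tsai~\cite{LeLiTs15}. They iterate around
the free flow, and they need large speeds in order to absorb the linear terms.
We keep these terms in the flow and show that it grows more slowly than any
exponential, so that every positive relative speed is large enough. Two
observations give this bound.
\begin{itemize}
\item We write each component in the frame of its own wave, and we measure it in
the space $\Sigma=\{f\in H^1:\ yf\in L^2\}$ of that frame. The other wave is
then a distant real potential, which is small as an operator from $\Sigma$ to
$L^2$. This replaces localization.
\item Up to a rank one term, the linearized action is an explicit sum of two
squares, and these squares control the time derivative of the mass
(Lemma~\ref{lem:squares}). This replaces modulation and coercivity.
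\end{itemize}

\begin{remark}
For a single scalar wave, the slow growth of the linearized flow and the
positivity properties of the linearized action are due to
Weinstein~\cite{We85}. Bourgain and Wang~\cite{BoWa97} used such growth bounds,
in weighted spaces, to solve a nonlinear problem from infinity. Attaching one
unlocalized action to each component, and estimating the mass of the error
separately, is the approach of~\cite{IaLe14}. There the derivative of the mass
is bounded by the square of the $H^1$ norm, and smallness comes from the large
speed. Here it comes from the two observations above.
\end{remark}

Section~\ref{sec:existence} deduces Theorem~\ref{theorem} from the bound on the
linear flow, and Section~\ref{sec:linear} proves that bound. Throughout, a prime
denotes $\partial_y$, function spaces are regarded as real vector spaces, and
\[
  \ps{f}{g}=\Re\int_\R f\bar g\,dy,\qquad
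  \norm{f}_\Sigma^2=\norm{f}_{H^1}^2+\norm{yf}_{L^2}^2 .
\]

\section{Construction of multi-speed solitary waves}\label{sec:existence}

In this section we state the linear estimates and show that they imply
Theorem~\ref{theorem}.

Let $\omega>0$, and let $V(t,y)$ be a smooth real function, bounded together
with all its derivatives. Consider the equation
\begin{equation}\label{eq:linear}
  \partial_tf=-iL_\omega f+iVf,\qquad
  L_\omega f=-f''+(\omega-Q_\omega^2)f-2Q_\omega^2\Re f .
\end{equation}
Its Cauchy problem is elementary. Since
$ye^{it\partial_{yy}}f=e^{it\partial_{yy}}(yf-2itf')$, the free Schr\"odinger
group is strongly continuous on each of the spaces
\[
  \Sigma^n=\{f:\ y^l\partial_y^rf\in L^2\text{ for }l+r\leq n\},
  \qquad \Sigma^1=\Sigma .
\]
The other terms of~\eqref{eq:linear} are bounded operators on $\Sigma^n$
depending continuously on $t$. Picard iteration therefore defines a real-linear
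propagator $U(t,s):f(s)\mapsto f(t)$, which is bounded on each $\Sigma^n$ and
strongly continuous in $(t,s)$.

\begin{proposition}[Linear estimates]\label{prop:linear}
Assume that
\begin{equation}\label{eq:rho}
  \rho(t):=\sup_{y\in\R}\frac{|V(t,y)|+|V'(t,y)|}{1+|y|}\longrightarrow0
  \quad\text{as }t\to+\infty .
\end{equation}
Then for every $\delta>0$ there are $K,T>0$ such that
\[
  \norm{U(t,s)f}_\Sigma\leq Ke^{\delta(s-t)}\norm{f}_\Sigma
  \qquad\text{for all } s\geq t\geq T \text{ and } f\in\Sigma .
\]
\end{proposition}

The proof is given in Section~\ref{sec:linear}.

\begin{proof}[Proof of Theorem~\ref{theorem}]
If $v_*=0$, the statement only asks for a bounded difference, and the zero
solution will do. We thus assume that $\theta:=\kappa mv_*>0$.

\smallskip
\emph{Step 1. The equation for the error.}
For $j=1,2$ we write $k=3-j$, $Q_j=Q_{\omega_j}$ and $\beta_k=\beta/\mu_k$. We
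look for a solution of the form
\begin{equation}\label{eq:ansatz}
  u_j(t,x)=\frac{e^{i\Gamma_j(t,x)}}{\sqrt{\mu_j}}\,w_j(t,x-v_jt-x_j),
  \qquad w_j=Q_j+\eps_j .
\end{equation}
The two frames are related by the translation
\[
  (\tau_jg)(y)=g(y+d_j(t)),\qquad d_j(t)=(v_j-v_k)t+x_j-x_k,
\]
and~\eqref{eq:nls} becomes
\[
  i\partial_tw_j+w_j''-\omega_jw_j
  +\big(|w_j|^2+\beta_k|\tau_jw_k|^2\big)w_j=0 .
\]
In terms of $\eps=(\eps_1,\eps_2)$, this reads
\begin{equation}\label{eq:eps}
  \partial_t\eps_j=-iL_{\omega_j}\eps_j+iV_j\eps_j+iF_j(t,\eps),
  \qquad V_j=\beta_k(\tau_jQ_k)^2,
\end{equation}
where, with $\Pi_j=Q_j\,\tau_jQ_k$,
\begin{align*}
  F_j(t,\eps)&=\beta_k\Pi_j\,\tau_j(Q_k+2\Re\eps_k)+N_j(t,\eps),\\
  N_j(t,\eps)&=2\eps_j\Re\big(Q_j\eps_j+\beta_k\tau_j(Q_k\eps_k)\big)
  +(Q_j+\eps_j)\big(|\eps_j|^2+\beta_k|\tau_j\eps_k|^2\big).
\end{align*}

\smallskip
\emph{Step 2. Size of the terms.}
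Recall that $|Q_j|+|Q_j'|\leq Ce^{-m|y|}$. As
$1+|d_j|\leq(1+|y|)(1+|y+d_j|)$, the potential $V_j$ satisfies~\eqref{eq:rho}
with $\rho(t)\leq C/(1+|d_j(t)|)$. Let $U_j$ be the propagator associated with
$\omega_j$ and $V_j$. By Proposition~\ref{prop:linear}, there are $K,T>0$ such
that
\begin{equation}\label{eq:U}
  \norm{U_j(t,s)}_{\Sigma\to\Sigma}\leq Ke^{\theta(s-t)/2}
  \qquad\text{for } s\geq t\geq T,\ j=1,2 .
\end{equation}
Next, by the triangle inequality,
\[
  |\Pi_j|+|\Pi_j'|\leq Ce^{-m|y|}e^{-\kappa m|y+d_j|}
  \leq Ce^{-\kappa m|d_j|}e^{-(1-\kappa)m|y|},
\]
so that $\norm{\Pi_j(t)}_\Sigma\leq Ce^{-\theta t}$ for $t\geq0$. Finally, the
embedding $H^1(\R)\subset L^\infty(\R)$ gives
\[
  \norm{fg}_\Sigma\leq C\norm{f}_\Sigma\norm{g}_{H^1}.
\]
Every monomial in $N_j$ is quadratic or cubic in $(\eps,\bar\eps)$ and contains
a factor $Q_j$ or $\eps_j$ which is not translated. We estimate that factor, and
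likewise $\Pi_j$, in $\Sigma$. We estimate all other factors in $H^1$, where
$\tau_j$ is an isometry and is strongly continuous in $t$. It follows that
$F=(F_1,F_2)$ is continuous from $\R\times\Sigma\times\Sigma$ to
$\Sigma\times\Sigma$. Moreover, writing $\norm{\cdot}$ for the norm of
$\Sigma\times\Sigma$, we have for $t\geq0$ and
$\norm{\eps},\norm{\tilde\eps}\leq1$
\begin{equation}\label{eq:F}
\begin{aligned}
  \norm{F(t,0)}&\leq Ce^{-\theta t},\\
  \norm{F(t,\eps)-F(t,\tilde\eps)}
  &\leq C\big(e^{-\theta t}+\norm{\eps}+\norm{\tilde\eps}\big)
  \norm{\eps-\tilde\eps}.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3. The fixed point.}
For $T_0\geq T$, let $X$ be the Banach space of continuous maps
$\eps:[T_0,+\infty)\to\Sigma\times\Sigma$ such that
$\norm{\eps}_X:=\sup_{t\geq T_0}e^{\theta t}\norm{\eps(t)}$ is finite. Define
\[
  \Phi(\eps)_j(t)=-\int_t^{+\infty}U_j(t,s)\big[iF_j(s,\eps(s))\big]\,ds,
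  \qquad j=1,2 .
\]
We use~\eqref{eq:U}, \eqref{eq:F} and the identity
$\int_t^{+\infty}e^{\theta(s-t)/2}e^{-\theta s}\,ds=\frac2\theta e^{-\theta t}$.
They give $\norm{\Phi(0)}_X\leq C_0$, with $C_0>0$ independent of $T_0$. If
$2C_0e^{-\theta T_0}\leq1$, they also give, for $\eps,\tilde\eps$ in the ball
$B=\{\norm{\eps}_X\leq2C_0\}$,
\[
  \norm{\Phi(\eps)-\Phi(\tilde\eps)}_X
  \leq C(1+4C_0)e^{-\theta T_0}\norm{\eps-\tilde\eps}_X,
\]
with $C$ independent of $T_0$. For $T_0$ large this Lipschitz constant is at
most $\frac12$. Then $\Phi$ maps $B$ into itself and has a fixed point
$\eps\in B$. It satisfies
\[
  \eps_j(t)=U_j(t,T_0)\eps_j(T_0)
  +\int_{T_0}^tU_j(t,s)\big[iF_j(s,\eps(s))\big]\,ds,
\]
which is Duhamel's formula for~\eqref{eq:eps}. Hence~\eqref{eq:ansatz} defines a
solution of~\eqref{eq:nls} in $\calC([T_0,+\infty),H^1\times H^1)$, and
\[
  \norm{u_j(t)-R_j(t)}_{H^1}\leq C\norm{\eps_j(t)}_{H^1}\leq Ce^{-\theta t}.
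  \qedhere
\]
\end{proof}

\section{Linear estimates}\label{sec:linear}

It remains to prove Proposition~\ref{prop:linear}. Only one wave is involved, so
we write $Q=Q_\omega$ and $L=L_\omega$. In this section the constants $C$ depend
on $\omega$ alone.

\subsection{Positivity of the linearized action}

For $f=a+ib\in H^1(\R)$ with $a,b$ real, we set
\begin{equation}\label{eq:H}
  \calH(f)=\int_\R\Big(|f'|^2+(\omega-Q^2)|f|^2-2Q^2a^2\Big)dy
  +2\sqrt\omega\,\ps{f}{Q}^2 .
\end{equation}
When $f\in H^2(\R)$, the integral is equal to $\ps{Lf}{f}$.

\begin{lemma}[Sum of squares]\label{lem:squares}
For all $f=a+ib\in H^1(\R)$ we have $\calH(f)\geq0$ and
\begin{equation}\label{eq:cross}
  \abs*{\int_\R Q^2ab\,dy}\leq C\sqrt{\calH(f)}\,\norm{f}_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $h(y)=\sqrt\omega\tanh(\sqrt\omega\,y)$ satisfies
\[
  Q'=-hQ,\qquad 2h'=Q^2,\qquad h^2-h'=\omega-Q^2 .
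\]
Define
\[
  W(y)=\int_{-\infty}^yQa,\qquad p=a'+ha+QW,\qquad q=b'+hb .
\]
The function $W$ is bounded, with $W(-\infty)=0$ and $W(+\infty)=\ps{f}{Q}$, and
$W'=Qa$ vanishes at $\pm\infty$. Note also that $Q(a'+ha)=W''+2hW'$. Integrating
by parts, we find
\begin{align*}
  \int_\R|f'+hf|^2&=\int_\R\big(|f'|^2+(\omega-Q^2)|f|^2\big),\\
  2\int_\R(a'+ha)QW&=2\int_\R W''W+2\int_\R h\,(W^2)'\\
  &=-2\int_\R Q^2a^2+2\sqrt\omega\,\ps{f}{Q}^2-\int_\R Q^2W^2 .
\end{align*}
Adding these two identities and $\int_\R Q^2W^2$ gives
\begin{equation}\label{eq:squares}
  \norm{p}_{L^2}^2+\norm{q}_{L^2}^2=\calH(f).
\end{equation}
In particular $\calH(f)\geq0$.

Now let $P=W'+2hW$. Then $P(-\infty)=0$ and $P'=W''+2hW'+Q^2W=Qp$. By the
Cauchy--Schwarz inequality,
\[
  \norm{P}_{L^\infty}\leq\norm{Q}_{L^2}\norm{p}_{L^2},\qquad
  \norm{W}_{L^\infty}\leq\norm{Q}_{L^2}\norm{a}_{L^2}.
\]
Since $(Qb)'=Q(q-2hb)$ and $2hW=P-Qa$, we have
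\[
  (WQb)'=2Q^2ab+WQq-PQb .
\]
The left-hand side has integral zero. Therefore
\[
  2\abs*{\int_\R Q^2ab}=\abs*{\int_\R(PQb-WQq)}
  \leq\norm{Q}_{L^2}^2
  \big(\norm{p}_{L^2}\norm{b}_{L^2}+\norm{a}_{L^2}\norm{q}_{L^2}\big),
\]
and~\eqref{eq:cross} follows from~\eqref{eq:squares}.
\end{proof}

\begin{remark}
The square $\norm{q}_{L^2}^2$ is the classical ground state factorization of
$-\partial_{yy}+\omega-Q^2$ (see e.g.~\cite{ChGuNaTs07}). The function $p+iq$ is
the linearization at $Q$ of
$u'+\big(\frac12\int_{-\infty}^y|u|^2-\sqrt\omega\big)u$, which vanishes for
$u=Q$. Thus~\eqref{eq:squares} is a completion of the square in the manner of
Bogomol'nyi~\cite{Bo76}, a device for which we claim no novelty.
\end{remark}

\subsection{Variation of the action, the mass and the variance}

Let $f=a+ib$ solve~\eqref{eq:linear} with data in $\Sigma^3$. Then
$f\in\calC(\R,\Sigma^3)\cap\calC^1(\R,\Sigma)$, which justifies the computations
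below.

\begin{lemma}[Time derivatives]\label{lem:derivatives}
For all $t\in\R$ we have
\begin{align}
  \abs*{\frac{d}{dt}\calH(f)}&\leq C\rho(t)\norm{f}_\Sigma^2,
  \label{eq:dH}\\
  \abs*{\frac{d}{dt}\norm{f}_{L^2}^2}&\leq C\sqrt{\calH(f)}\,\norm{f}_{L^2},
  \label{eq:dM}\\
  \abs*{\frac{d}{dt}\norm{yf}_{L^2}^2}&\leq C\norm{f}_{H^1}\norm{yf}_{L^2}.
  \label{eq:dV}
\end{align}
\end{lemma}

\begin{proof}
The operator $L$ is symmetric for $\ps{\cdot}{\cdot}$ and $L(iQ)=0$. Hence
\[
  \frac{d}{dt}\ps{f}{Q}=\ps{Lf}{iQ}+\ps{iVf}{Q}=\ps{iVf}{Q}.
\]
We have $\ps{Lf}{iLf}=0$. Because $V$ is real, we also have
$\ps{f'}{iVf'}=0$ and $\ps{(\omega-Q^2)f}{iVf}=0$. Hence
\[
  \frac{d}{dt}\ps{Lf}{f}=2\ps{Lf}{iVf}=2\ps{f'}{iV'f}-4\ps{Q^2a}{iVf}.
\]
Every remaining term contains $Vf$ or $V'f$, and
$\norm{Vf}_{L^2}+\norm{V'f}_{L^2}\leq C\rho(t)\norm{f}_\Sigma$ by the definition
of $\rho$. This proves~\eqref{eq:dH}.

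Being real, $V$ also drops out of the local mass balance, which reads
\[
  \partial_t|f|^2=-2\big(\Im(\bar ff')\big)'+4Q^2ab .
\]
Integrating over $\R$ and using~\eqref{eq:cross} gives~\eqref{eq:dM}.
Integrating against $y^2$, as in the usual virial identity, gives
\[
  \frac{d}{dt}\norm{yf}_{L^2}^2=4\int_\R y\Im(\bar ff')+4\int_\R y^2Q^2ab,
\]
and~\eqref{eq:dV} follows since $yQ^2$ is bounded.
\end{proof}

\subsection{Conclusion}

The estimates of Lemma~\ref{lem:derivatives} form a triangular system, up to the
small factor $\rho$. We combine them by giving decreasing weights to the three
quantities.

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
As $\Sigma^3$ is dense in $\Sigma$, it suffices to consider a solution $f$ as
above. For $\eta\in(0,1]$, set
\[
  \calG(t)=\calH(f(t))+\eta^2\norm{f(t)}_{L^2}^2+\eta^4\norm{yf(t)}_{L^2}^2 .
\]
The three terms are nonnegative, and~\eqref{eq:H} shows that
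$\norm{f'}_{L^2}^2\leq\calH(f)+C\norm{f}_{L^2}^2$. Consequently
\begin{equation}\label{eq:equiv}
  \calH(f)\leq\calG,\qquad
  \eta^2\norm{f}_{H^1}^2\leq C\calG,\qquad
  \eta^4\norm{f}_\Sigma^2\leq C\calG,\qquad
  \calG\leq C\norm{f}_\Sigma^2 .
\end{equation}
By Lemma~\ref{lem:derivatives} and~\eqref{eq:equiv},
\[
  \abs*{\frac{d\calG}{dt}}
  \leq C\big(\rho(t)\eta^{-4}+\eta^2\eta^{-1}+\eta^4\eta^{-3}\big)\calG
  \leq C_1\big(\rho(t)\eta^{-4}+\eta\big)\calG,
\]
where $C_1$ depends only on $\omega$. Given $\delta>0$, we first fix $\eta$ such
that $C_1\eta\leq\delta$. We then use~\eqref{eq:rho} to fix $T>0$ such that
$\rho(t)\leq\eta^5$ for $t\geq T$. On $[T,+\infty)$ we have
$|d\calG/dt|\leq2\delta\calG$, so Gronwall's lemma yields
$\calG(t)\leq e^{2\delta(s-t)}\calG(s)$ for $s\geq t\geq T$. In view
of~\eqref{eq:equiv},
\[
  \norm{f(t)}_\Sigma\leq C\eta^{-2}e^{\delta(s-t)}\norm{f(s)}_\Sigma .
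\]
This proves Proposition~\ref{prop:linear}, and with it Theorem~\ref{theorem}.
\end{proof}

\end{document}
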